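\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Alg}[The]{Algorithm}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\begin{center}
{\sc\Large Adaptive Multilevel Splitting without Regularity Assumptions: Asymptotic Normality and Optimal Rate}

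\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Adaptive Multilevel Splitting estimates rare event probabilities with $N$ trajectories of a Markov process, at least $k$ of which are resampled at each step. We prove that it is asymptotically normal for every strong Markov process, in discrete or continuous time, every measurable level function and every square integrable observable. Jumps, ties, extinction and explosion are allowed. The result holds whenever $k=o(N)$, and for all other limits of $k/N$ outside a countable set, where it can fail. For $k=1$ and bounded observables we prove a Berry--Esseen bound of the optimal order $N^{-1/2}$. We also show that the variance never exceeds twice that of crude Monte Carlo, and that it can be estimated from one run. The proofs use an exact identity for the characteristic function and the conditional independence of particles that are never copied.
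\end{abstract}

\tableofcontents

\section{Introduction}

This article studies the fluctuations of Adaptive Multilevel Splitting (AMS), a particle method for rare events due to C\'erou and Guyader~\cite{cg07}. Given a Markov process $Y$, a set $A$ and a level function $\xi$, one wants the probability $p_1$ that $\xi(Y)$ exceeds $1$ before $Y$ enters $A$, and the law of $Y$ on this event. The method keeps $N$ trajectories, repeatedly removes the $k$ that have climbed least, and regrows them from the others. The case $k=1$ is the last particle algorithm~\cite{ghm}.\medskip

Br\'ehier, Gazeau, Gouden\`ege, Leli\`evre and Rousset~\cite{bgglr} proved that the estimator is unbiased for Markov chains, whatever $k$ and $\xi$. Central limit theorems (CLT) have required much more. The reference result, by C\'erou, Delyon, Guyader and Rousset~\cite{cdgr}, concerns $k=1$, a Feller process with continuous paths, a continuous $\xi$, and bounded continuous observables. It assumes that each level, and the boundary of $A$, is crossed as soon as it is reached. It also assumes that the probability of success is bounded below on the initial level set. It is deduced from a CLT for Fleming--Viot particle systems~\cite{fv}, later extended to $k$ proportional to $N$ by C\'erou, Guyader and Rousset~\cite{sync}. These Fleming--Viot theorems need non-explosion and atomless killing times, and exclude simultaneous jumps. They therefore do not cover the time-discretized dynamics used in practice, where ties between particles occur. Degenerate diffusions and piecewise deterministic processes are left open in~\cite{cdgr}.\medskip

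More is known in special situations. The idealized algorithm, which resamples exactly from the conditional law, is analyzed in~\cite{ghm,blr,bgt}, and with ties in~\cite{walter}. When $\xi$ takes finitely many values, AMS is a discrete-time Feynman--Kac particle system; see~\cite{dt} for Berry--Esseen bounds for such systems, and~\cite{du} for the splitting case. The static algorithm of~\cite{cg16} is a different method and is not considered here.\medskip

We assume only that $p_1>0$ and that $Y$ has the strong Markov property at the entrance times of the levels. Under these conditions we prove the following.
\begin{itemize}
\item A CLT holds for all square integrable path observables whenever $k=o(N)$. It also holds when $k/N$ has any other limit outside a countable set, and this exception cannot be removed (Theorem~\ref{th:clt}).
\item For $k=1$ and bounded observables, the Kolmogorov distance to the normal law is $O(N^{-1/2})$, which is optimal (Theorem~\ref{th:be}). To our knowledge, no rate was available even under the assumptions of~\cite{cdgr}.
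\item For all $N$ and $k$, the variance is at most twice that of the mean of $N$ independent trajectories, and the factor $2$ is optimal (Proposition~\ref{pro:l2}).
\item The asymptotic variance can be estimated consistently from a single run (Corollary~\ref{cor}).
\end{itemize}
We do not prove a rate for $k\geq2$ or for unbounded observables, and we do not optimize the dependence of the Berry--Esseen constant on $p_1$.\medskip

Several ingredients come from earlier work. Indexing the process by levels is the idea of~\cite{cdgr}, and the martingale behind unbiasedness appears in~\cite{vil,bgglr,fv}. Compensating a characteristic function is a standard device, used for particle systems in~\cite{dt}. Freezing part of the variables to control high frequencies comes from the theory of symmetric statistics~\cite{cj,vz}. Our variance estimator is of the type introduced by Chan and Lai~\cite{cl} and Lee and Whiteley~\cite{lw}. Du and Guyader~\cite{dg} justified such estimators for adaptive methods, under assumptions that exclude AMS.\medskip

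Section~\ref{sec:main} describes the algorithm and states the results. Section~\ref{sec:proofs} derives them from an exact identity and two lemmas, which are proved in Appendices~\ref{app:comp} and~\ref{app:passive}. Appendix~\ref{app:sharp} contains the examples showing optimality.

\section{Setting, algorithm, and main results}\label{sec:main}

\subsection{Setting}

Let $Y$ be a time-homogeneous Markov process in a Polish space $E$, with an arbitrary initial law. It is either a Markov chain or a continuous-time process with c\`adl\`ag paths. We write $\pi$ for its law on path space, and $\V_\nu(f)=\nu(f^2)-\nu(f)^2$. Let $\xi:E\to\mathbb R$ and $A\subset E$ be Borel, and set
\[
S_t=\inf\{s\geq0:\xi(Y_s)>t\},\qquad S_A=\inf\{s\geq0:Y_s\in A\}.
\]
As usual, $\sigma$-fields are completed so that these times are measurable. The \emph{score} of a path is $\Xi=0\vee\sup_{s<S_A}\xi(Y_s)$, so that $\{\Xi>t\}=\{S_t<S_A\}$ for $t\in[0,1]$. Put
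\[
p_t=\pi(\Xi>t),\qquad p_{0-}=1,\qquad \eta_t=\pi(\,\cdot\mid\Xi>t),\qquad\chi=\un_{\Xi>1}.
\]
We assume that $p_1>0$. The function $p$ is nonincreasing and right-continuous, and it may jump. Integrals in $t$ are over $[0,1]$, endpoints included.\medskip

A \emph{test function} is a measurable function $\ph$ of the path that vanishes on $\{\Xi\leq1\}$. Examples are $\chi$, $\psi(Y_{S_1})\chi$ and $S_1\chi$. The quantity $\pi(\ph)$ is denoted $\gamma_1(\ph)$ in~\cite{cdgr}.\medskip

On $\{\Xi>t\}$, let $X_t=Y_{[0,S_t]}$ be the path up to time $S_t$. For $s\leq t$, $X_s$ is a function of $X_t$. Given a finite path $x$, let $Q(x,\cdot)$ be the law of the path obtained by continuing $x$ from its endpoint with the dynamics of $Y$. We set
\[
q_t(\ph)=Q(X_t,\ph)\,\un_{\Xi>t}.
\]

\subsection{Adaptive Multilevel Splitting}

We use the algorithm of~\cite{bgglr}, in which all particles tied at the current level are killed together. Fix integers $1\leq k<N$.

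\begin{Alg}\label{alg}
Draw $Y^{1,0},\dots,Y^{N,0}$ independently from $\pi$ and set $\rho_0=1$. For $j=1,2,\dots$:
\begin{enumerate}[(i)]
\item Let $\tau_j$ be the $k$-th smallest of the scores $\Xi(Y^{n,j-1})$. If $\tau_j>1$, set $J=j-1$ and stop.
\item Kill the particles in $\cK_j=\{n:\Xi(Y^{n,j-1})\leq\tau_j\}$. Set $K_j=|\cK_j|$ and $\rho_j=(1-K_j/N)\rho_{j-1}$. If $K_j=N$, set $J=j$ and stop (extinction).
\item For $n\notin\cK_j$, set $Y^{n,j}=Y^{n,j-1}$ and $x^n_j=X_{\tau_j}(Y^{n,j-1})$. Independently for each $n\in\cK_j$, choose a parent $m\notin\cK_j$ uniformly and draw $Y^{n,j}$ from $Q(x^m_j,\cdot)$.
\end{enumerate}
If the algorithm never stops (explosion), set $J=\infty$ and $\rho_J=0$.
\end{Alg}

The output is the random probability measure
\begin{equation}\label{eq:est}
\pi^N(f)=\frac1N\sum_{j=1}^J\rho_{j-1}\sum_{n\in\cK_j}f(Y^{n,j-1})+\frac{\rho_J}N\sum_{n=1}^Nf(Y^{n,J}),
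\end{equation}
where the last term is zero if $\rho_J=0$. For a test function, only the last term contributes. We set $p^N_t=\pi^N(\Xi>t)$ and $\eta^N_1(\ph)=\pi^N(\ph)/p_1^N$, with $0/0=0$. When $k=1$ and there are no ties, $p_1^N=(1-1/N)^J$ and these are the estimators of~\cite{cdgr}.

\subsection{Assumption}

The following condition is in force throughout.

\begin{Ass}\label{ass}
For every starting point and every $t\in[0,1]$, conditionally on $\{S_t<S_A\}$ and on $Y_{[0,S_t]}$, the process $(Y_{S_t+s})_{s\geq0}$ has the law of $Y$ started from $Y_{S_t}$.
\end{Ass}

This holds for every Markov chain. It also holds for every c\`adl\`ag process that is strong Markov in its usual filtration, hence for Feller processes, degenerate or not, and for piecewise deterministic processes. Fleming--Viot systems are included: take for $\xi$ the rescaled time and for $A$ the cemetery.\medskip

We use the assumption in the following form. Let $s\leq t$, and let $\nu$ be either $\pi$ or a mixture of laws $Q(X_s(y),\cdot)$ with $\Xi(y)>s$. Then
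\begin{equation}\label{eq:markov}
\text{under $\nu$, given $\{\Xi>t\}$ and $X_t$, the path has law $Q(X_t,\cdot)$.}
\end{equation}
Indeed, $X_s(y)$ avoids $A$ and does not exceed level $t$ before its endpoint, so Assumption~\ref{ass} applies from that endpoint.

\subsection{Main results}

We begin with estimates valid for all $N$ and $k$.

\begin{Pro}\label{pro:l2}
For every $f\in L^2(\pi)$,
\[
\E[\pi^N(f)]=\pi(f),\qquad \E\big[(\pi^N(f)-\pi(f))^2\big]\leq\frac{2\,\V_\pi(f)}N.
\]
If $0\leq f\leq1$, then $\P\big(\pm(\pi^N(f)-\pi(f))\geq x\big)\leq e^{-4Nx^2/3}$ for $x\geq0$. In particular, extinction and explosion have total probability at most $e^{-4Np_1^2/3}$.
\end{Pro}

The corresponding $L^2$ bound in~\cite{cdgr} is $6\|\ph\|_\infty^2/N$. The factor $2$ was known for the asymptotic variance of $p_1^N$, under the assumptions of~\cite{soft,cdgr}.\medskip

Suppose now that $1-k/N\to\theta\in[0,1]$. The limit of the weights is a function $p^\theta$, defined as follows. For $\theta=1$, take $p^1=p$. For $\theta<1$, set $r_0=1$ and, as long as $\theta r_{j-1}\geq p_1$,
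\[
t_j=\min\{t\geq0:p_t\leq\theta r_{j-1}\},\qquad r_j=p_{t_j}.
\]
This gives finitely many levels. Then $p^\theta$ is the right-continuous step function that starts from $p^\theta_{0-}=1$ and jumps to $r_j$ at $t_j$. Define
\begin{equation}\label{eq:sigma}
\begin{split}
\sigma^2_\theta(\ph)={}&p^\theta_1\,\pi(\ph^2)-\pi(\ph)^2+\pi(\ph)^2\int\frac{-dp^\theta_t}{p^\theta_t}\\
&+\int\Big(1+\frac{p^\theta_t}{p^\theta_{t-}}\Big)\V_{\eta_t}(q_t(\ph))\,p^\theta_t\,(-dp^\theta_t).
\end{split}
\end{equation}

\begin{The}\label{th:clt}
There is an at most countable set $\Theta\subset(0,1)$, depending only on $(Y,\xi,A)$, with the following property. If $1-k/N\to\theta\in[0,1]\setminus\Theta$, then for every test function $\ph\in L^2(\pi)$,
\[
\sqrt N\big(\pi^N(\ph)-\pi(\ph)\big)\xrightarrow[N\to\infty]{\mathcal D}\cN(0,\sigma^2_\theta(\ph)).
\]
In particular, this always holds when $k=o(N)$, with variance $\sigma_1^2(\ph)$.
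\end{The}

If $p$ is continuous and $p_0=1$, then
\[
\sigma_1^2(\ph)=p_1^2\V_{\eta_1}(\ph)-p_1^2\log(p_1)\,\eta_1(\ph)^2-2\int\V_{\eta_t}(q_t(\ph))\,p_t\,dp_t,
\]
which is the variance found in~\cite{cdgr}. For $\theta<1$ one likewise recovers the formula of~\cite{sync}. In general, \eqref{eq:sigma} gives
\begin{equation}\label{eq:lower}
\sigma_1^2(\chi)\geq p_1^2\int\frac{-dp_t}{p_t}\geq-p_1^2\log p_1.
\end{equation}
Square integrability cannot be weakened, since for $p_1=1$ the theorem is the classical CLT.\medskip

Following parents backwards, each final trajectory descends from one initial trajectory. Let $W_i$ be the sum of $\rho_J\,\ph(Y^{n,J})$ over the descendants of $Y^{i,0}$, and set
\[
V^N=\frac1N\sum_{i=1}^NW_i^2-\Big(1+\frac1N\sum_{j=1}^JK_j\Big)\pi^N(\ph)^2,
\]
with $W_i=V^N=0$ if $\rho_J=0$.

\begin{Cor}\label{cor}
Under the conditions of Theorem~\ref{th:clt},
\[
\sqrt N\big(\eta_1^N(\ph)-\eta_1(\ph)\big)\xrightarrow[N\to\infty]{\mathcal D}\cN\big(0,\sigma_\theta^2(\ph-\eta_1(\ph)\chi)/p_1^2\big).
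\]
Moreover, $V^N\to\sigma_\theta^2(\ph)$ in probability.
\end{Cor}

Thus one run gives asymptotically exact confidence intervals when $\sigma_\theta(\ph)>0$. We now turn to the speed of convergence. Let $\Phi$ be the standard normal distribution function.

\begin{The}\label{th:be}
Let $k=1$, and let $\ph$ be a bounded test function with $\sigma_1(\ph)>0$. There is a constant $C$ such that, for all $N\geq2$,
\begin{equation}\label{eq:be}
\sup_{x\in\mathbb R}\Big|\P\Big(\sqrt N\,\frac{\pi^N(\ph)-\pi(\ph)}{\sigma_1(\ph)}\leq x\Big)-\Phi(x)\Big|\leq\frac C{\sqrt N}.
\end{equation}
For the probability estimator, that is for $\ph=\chi$, the constant depends only on $p_1\in(0,1)$.
\end{The}

The next statement shows that these results are sharp.

\begin{Pro}\label{pro:sharp}
\begin{enumerate}[(a)]
\item The factor $2$ in Proposition~\ref{pro:l2} cannot be lowered.
\item For each $\theta\in(0,1)$, there are a finite Markov chain and a bounded test function such that, with $k=\lfloor(1-\theta)N\rfloor$, the limit law of $\sqrt N(\pi^N(\ph)-\pi(\ph))$ is not Gaussian.
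\item Suppose that $k=1$, $p_1<1$, and ties almost surely do not occur, as under the assumptions of~\cite{cdgr}. Then for $\ph=\chi$ the left side of~\eqref{eq:be} is at least $c/\sqrt N$, for some $c>0$.
\end{enumerate}
\end{Pro}

\section{Conditional independence and fluctuations}\label{sec:proofs}

Below, $c$ and $C$ are positive constants that do not depend on $N$ and may change from line to line. When $\ph=\chi$, they depend only on $p_1$.

\subsection{An exact identity}

We work iteration by iteration, revealing each survivor only up to the current level. Let $\cF_0$ be trivial. Let $\cF_j$ be generated by $\cF_{j-1}$, the event $\{j\leq J\}$ and, on this event, the set $\cK_j$, the killed paths, and the pieces $x^n_j$ for $n\notin\cK_j$. The parents chosen at iteration $j$ are not revealed. Put
\[
Q^n_j=Q(x^n_j,\cdot),\qquad \bar Q_j=\frac1{N-K_j}\sum_{n\notin\cK_j}Q^n_j.
\]

\begin{Lem}\label{lem:indep}
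On $\{j\leq J,\ \rho_j>0\}$, conditionally on $\cF_j$, the paths $Y^{1,j},\dots,Y^{N,j}$ are independent. Their laws are $Q^n_j$ for $n\notin\cK_j$, and $\bar Q_j$ for $n\in\cK_j$. Almost surely, all their scores exceed $\tau_j$.
\end{Lem}

\begin{proof}
We argue by induction and condition on $\cF_{j-1}$. The paths $Y^{n,j-1}$ are then independent, and their laws satisfy~\eqref{eq:markov} for all $t\geq\tau_{j-1}$, with $\tau_0=0$. Let $B$ be a proper subset of $\{1,\dots,N\}$ with $|B|\geq k$, and let $t$ be the largest score in $B$. The event $\{j\leq J,\ \cK_j=B\}$ is the intersection of
\[
\{t\leq1,\ t\text{ is the $k$-th smallest score in }B\}\quad\text{and}\quad\bigcap_{n\notin B}\{\Xi(Y^{n,j-1})>t\}.
\]
Condition also on the paths in $B$. Then $t$ is a constant and the first event is decided. The second one conditions each remaining path separately on $\{\Xi>t\}$. By~\eqref{eq:markov}, given the pieces $x_j^n$, the survivors are independent with laws $Q_j^n$. In particular $Q^n_j(\Xi>\tau_j)=1$ almost surely. Finally, the new paths are drawn independently from $\bar Q_j$, which is $\cF_j$-measurable.
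\end{proof}

Let $f$ be bounded, and define $\pi^N_j$ by~\eqref{eq:est} with $J\wedge j$ in place of $J$. Then $\pi^N_j(f)\to\pi^N(f)$ as $j\to\infty$. On $\{j\leq J\}$, let $D_j(f)$ be the contribution of the paths killed at iterations $1,\dots,j$. It is $\cF_j$-measurable, and
\begin{equation}\label{eq:step}
\begin{split}
\pi^N_{j-1}(f)&=D_j(f)+\frac{\rho_{j-1}}N\sum_{n\notin\cK_j}f(Y^{n,j}),\\
\pi^N_j(f)&=D_j(f)+\frac{\rho_j}N\sum_{n=1}^Nf(Y^{n,j}).
\end{split}
\end{equation}
Terms carrying a factor $\rho_j=0$ are read as zero. We shall often use
\begin{equation}\label{eq:rho}
\rho_{j-1}(N-K_j)=N\rho_j,\qquad K_j\rho_{j-1}=N(\rho_{j-1}-\rho_j).
\end{equation}
By Lemma~\ref{lem:indep}, the two lines of~\eqref{eq:step} have the same conditional mean given $\cF_j$. On $\{j>J\}$ we have $\pi^N_j=\pi^N_{j-1}$. Hence $\E[\pi^N(f)]=\pi(f)$, and the martingale $M_j(f)=\E[\pi^N(f)\mid\cF_j]$ satisfies
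\begin{equation}\label{eq:M}
M_j(f)=D_j(f)+\rho_j\bar Q_j(f)\qquad\text{on }\{j\leq J\}.
\end{equation}

For a probability $\nu$, write $\ell_\nu(z)=\log\nu(e^{zf})$, and let $c_r(\nu)$ be the $r$-th cumulant of $f$ under $\nu$. Define
\[
L_j(z)=\sum_{i\leq j\wedge J}\Big\{\sum_{n\notin\cK_i}\big[\ell_{Q^n_i}(z\rho_i)-\ell_{Q^n_i}(z\rho_{i-1})\big]+K_i\,\ell_{\bar Q_i}(z\rho_i)\Big\}.
\]
For $r\geq1$, define also
\[
\Sigma^N_r=\frac1N\sum_{j\leq J}\Big\{(\rho_j^r-\rho_{j-1}^r)\sum_{n\notin\cK_j}c_r(Q^n_j)+K_j\rho_j^r\,c_r(\bar Q_j)\Big\}.
\]
By~\eqref{eq:rho}, each term of $\Sigma_1^N$ vanishes. We write $\Sigma^N=\Sigma^N_2$ and $T^N=\Sigma_3^N$.

\begin{Lem}\label{lem:id}
Let $|f|\leq1$. If $z$ is real, or complex with $|z|\leq1/4$, then for all $j$,
\begin{equation}\label{eq:idj}
\E\exp\big(zN\pi^N_j(f)-L_j(z)\big)=\pi(e^{zf})^N.
\end{equation}
For $|z|\leq1/4$, there is a random variable $R^N(z)$ such that
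\begin{equation}\label{eq:id}
\E\exp\Big(zN\pi^N(f)-\frac{Nz^2}2\Sigma^N-\frac{Nz^3}6T^N-R^N(z)\Big)=\pi(e^{zf})^N.
\end{equation}
Here $|\Sigma^N|+|T^N|\leq C$ and $|R^N(z)|\leq CN|z|^4$, with a universal constant.
\end{Lem}

\begin{proof}
By~\eqref{eq:step} and Lemma~\ref{lem:indep},
\[
\E\big[e^{zN\pi^N_j(f)}\mid\cF_j\big]=e^{L_j(z)-L_{j-1}(z)}\,\E\big[e^{zN\pi^N_{j-1}(f)}\mid\cF_j\big].
\]
Since $L_j(z)$ is $\cF_j$-measurable, the left side of~\eqref{eq:idj} does not depend on $j$. At $j=0$ it equals $\pi(e^{zf})^N$.

On $|z|\leq1/2$ we have $|\nu(e^{zf})-1|\leq e^{1/2}-1<1$. So $\ell_\nu$ is analytic and bounded there, uniformly in $\nu$. On $|z|\leq1/4$, the remainder of its Taylor expansion of order three is therefore $O(|z|^4)$, with derivative $O(|z|^3)$. By~\eqref{eq:rho}, iteration $j$ contributes $O(N|z|^4(\rho_{j-1}-\rho_j))$ to the total remainder, and $O(\rho_{j-1}-\rho_j)$ to $\Sigma^N$ and $T^N$. These bounds are summable, and~\eqref{eq:id} follows by dominated convergence.
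\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:l2}]
Let $f$ be bounded. Compare the conditional variances of the two lines of~\eqref{eq:step} and sum over $j$. This gives
\[
N\,\mathrm{Var}(\pi^N(f))=\V_\pi(f)+\E[\Sigma^N].
\]
Dropping the negative terms of $\Sigma^N$ and using~\eqref{eq:rho} and~\eqref{eq:M}, we get
\[
\E[\Sigma^N]\leq\E\sum_{j\leq J}(\rho_{j-1}-\rho_j)M_j(f^2)=\E\big[(1-\rho_J)\pi^N(f^2)\big]\leq\pi(f^2).
\]
Since $\pi^N$ has mass one, we may apply this to $f-\pi(f)$, which proves the variance bound. Truncation and Fatou's lemma extend it, with unbiasedness, to $L^2(\pi)$.

Now let $0\leq f\leq1$ and let $z$ be real. The linear terms in $L_j(z)$ cancel, so we may replace $\ell_\nu(z)$ by $\ell_\nu(z)-z\nu(f)$. This function is convex with its minimum at $0$, so the square brackets in $L_j(z)$ become nonpositive. By Hoeffding's lemma it is at most $z^2/8$. Hence
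\[
L_j(z)\leq\frac{z^2}8\sum_{i\leq J}K_i\rho_i^2\leq\frac{Nz^2}8\sum_{i\leq J}(\rho_{i-1}-\rho_i)\rho_i\leq\frac{Nz^2}{16}.
\]
Then~\eqref{eq:idj} gives $\E\,e^{zN(\pi^N(f)-\pi(f))}\leq e^{3Nz^2/16}$, and Chernoff's bound gives the tail estimate. Finally, extinction and explosion both force $p_1^N=0$.
\end{proof}

Doob's inequality applied to $e^{zNM_j(f)}$ also gives, for $0\leq f\leq1$,
\begin{equation}\label{eq:doob}
\P\Big(\sup_j|M_j(f)-\pi(f)|\geq x\Big)\leq2e^{-4Nx^2/3}.
\end{equation}

\subsection{The central limit theorem}

For a test function $\ph$, let $b_\ph(t)=\pi(q_t(\ph)^2)$. By~\eqref{eq:markov}, $q_s(\ph)=Q(X_s,q_t(\ph))\un_{\Xi>s}$ for $s\leq t$, so $b_\ph$ is nondecreasing by Jensen's inequality. For a nonincreasing right-continuous function $u:[0,1]\to(0,1]$, with $u_{0-}=1$, put
\[
\Lambda(u)=\int\frac{-du_t}{u_{t-}},\qquad
\cS(u)=\int\Big[\Big(1+\frac{u_t}{u_{t-}}\Big)b_\ph(t)-\pi(\ph^2)-\frac{\pi(\ph)^2}{u_{t-}}\Big](-du_t).
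\]
We have $b_\ph(t)=p_t\V_{\eta_t}(q_t(\ph))+\pi(\ph)^2/p_t$, and $p^\theta_t=p_t$ for $dp^\theta$-almost every $t$. Hence~\eqref{eq:sigma} reads
\begin{equation}\label{eq:sigma2}
\sigma_\theta^2(\ph)=\V_\pi(\ph)+\cS(p^\theta).
\end{equation}
From now on, $\Sigma^N$ and $T^N$ refer to $f=\ph$. The next lemma is proved in Appendix~\ref{app:comp}.

\begin{Lem}\label{lem:comp}
Let $\ph$ be a test function with $|\ph|\leq1$.
\begin{enumerate}[(a)]
\item There is an at most countable set $\Theta(\ph)\subset(0,1)$, determined by $p$ and the discontinuity points of $b_\ph$, with the following property. If $1-k/N\to\theta\notin\Theta(\ph)$, then in probability
\[
\Sigma^N\to\cS(p^\theta)\qquad\text{and}\qquad\frac1N\sum_{j\leq J}K_j\to\Lambda(p^\theta).
\]
\item If $k=1$, then
\[
\E|\Sigma^N-\cS(p)|\leq\frac C{\sqrt N},\qquad\P\big(|\Sigma^N-\cS(p)|>N^{-3/8}\big)\leq Ce^{-cN^{1/4}}.
\]
\end{enumerate}
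\end{Lem}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Write $Z=\sqrt N(\pi^N(\ph)-\pi(\ph))$. First let $|\ph|\leq1$ and $\theta\notin\Theta(\ph)$. Taking $z=i\lambda/\sqrt N$ in~\eqref{eq:id} gives, for each real $\lambda$,
\[
\E\exp\big(i\lambda Z+\lambda^2\Sigma^N/2\big)\longrightarrow\exp\big(-\lambda^2\V_\pi(\ph)/2\big).
\]
Since $\Sigma^N$ is bounded and tends to $\cS(p^\theta)$ in probability, $\E\,e^{i\lambda Z}\to e^{-\lambda^2\sigma^2_\theta(\ph)/2}$.

Path space is Polish, so there are test functions $\ph_1,\ph_2,\dots$, bounded by $1$, whose multiples are dense among the test functions in $L^2(\pi)$. Let $\Theta=\bigcup_i\Theta(\ph_i)$. By Proposition~\ref{pro:l2}, the map $\ph\mapsto Z$ is Lipschitz from $L^2(\pi)$ to $L^2(\P)$, uniformly in $N$. By~\eqref{eq:sigma2} and the inequality $|b_\ph^{1/2}-b_\psi^{1/2}|\leq\|\ph-\psi\|_{L^2(\pi)}$, the form $\sigma_\theta^2$ is continuous on $L^2(\pi)$. The theorem follows by approximation.
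\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim follows from Slutsky's lemma, because $\eta_1^N(\ph)-\eta_1(\ph)=\pi^N(\ph-\eta_1(\ph)\chi)/p_1^N$ when $p_1^N>0$.

For the second, add to the state of $Y$ an independent standard Gaussian mark $g$, constant in time. Marks are inherited and do not affect the run. The test function $g\ph$ is an $L^2$ limit of multiples of functions $h(g)\ph_i$ with $h$ bounded, and $b_{h(g)\ph_i}$ is proportional to $b_{\ph_i}$. So the preceding proof applies to $g\ph$ with the same set $\Theta$. Since $g\ph$ has mean zero and $b_{g\ph}=b_\ph$, formula~\eqref{eq:sigma2} shows that its asymptotic variance is
\[
v=\sigma_\theta^2(\ph)+\big(1+\Lambda(p^\theta)\big)\pi(\ph)^2.
\]
On the other hand, $\sqrt N\pi^N(g\ph)=N^{-1/2}\sum_ig_iW_i$, where $g_i$ is the mark of $Y^{i,0}$. Given the unmarked run, this is a centered Gaussian variable with variance $\bar W=N^{-1}\sum_iW_i^2$. Therefore $\E\,e^{-\lambda^2\bar W/2}\to e^{-\lambda^2v/2}$ for all $\lambda$, that is, $\bar W\to v$ in probability. We conclude with Lemma~\ref{lem:comp}(a) and Proposition~\ref{pro:l2}.
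\end{proof}

\subsection{Passive particles and the rate of convergence}\label{sec:rate}

In this section $k=1$. If $p_1=1$, Theorem~\ref{th:be} is the classical Berry--Esseen theorem, so we assume $p_1<1$. We also normalize $|\ph|\leq1$. If $\ph$ is constant $\eta_1$-almost surely, then by unbiasedness $\pi^N(\ph)$ is almost surely a fixed multiple of $p_1^N$. Hence we may assume that either $\ph=\chi$, or $\ph$ is not $\eta_1$-almost surely constant.\medskip

The identity~\eqref{eq:id} controls only low frequencies. To go further, we use the fact that a positive fraction of the particles is never copied. Such particles do not act on the others, and they turn out to be conditionally independent.\medskip

For a function $F$ of variables $(\omega_n)_{n\in I}$, with $|I|\leq N$, let $\Delta_nF$ denote any difference produced by changing $\omega_n$ alone. Call $F$ \emph{regular} if
\[
|F|\leq C,\qquad|\Delta_nF|\leq C/N,\qquad|\Delta_n\Delta_mF|\leq C/N^2\quad(n\neq m).
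\]
The next lemma is proved in Appendix~\ref{app:passive}.

\begin{Lem}\label{lem:passive}
The algorithm can be built from independent inputs $\omega_1,\dots,\omega_N$ in the following way. There are a $\sigma$-field $\cH$, an event $\cE\in\cH$ with $\P(\cE^c)\leq Ce^{-cN}$, and an $\cH$-measurable set $I$ of indices such that, on $\cE$ and conditionally on $\cH$:
\begin{enumerate}[(i)]
\item $|I|\geq cN$, and the $(\omega_n)_{n\in I}$ are i.i.d.\ in some set $O$;
\item $\pi^N(\ph)$, $\Sigma^N$ and $T^N$ are regular functions of $(\omega_n)_{n\in I}\in O^I$;
\item there are sets $O',O''\subset O$, each of probability at least $c$, such that moving one $\omega_n$ from $O'$ to $O''$ increases $\pi^N(\ph)$ by at least $c/N$, whatever the other inputs.
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{th:be}]
We may take $N$ large. Write $\sigma=\sigma_1(\ph)$ and $Z=\sqrt N(\pi^N(\ph)-\pi(\ph))$. By Esseen's smoothing inequality~\cite[XVI.3]{feller}, the left side of~\eqref{eq:be} is at most
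\begin{equation}\label{eq:esseen}
C\int_0^{c_0\sqrt N}\big|\E\,e^{i\lambda Z}-e^{-\lambda^2\sigma^2/2}\big|\frac{d\lambda}\lambda+\frac C{\sigma c_0\sqrt N}
\end{equation}
for any $c_0>0$.\medskip

{\sc Step 1: linearization.} On $\cE$, condition on $\cH$ and on all the inputs in $I$ except $r$ of them. A regular function $F$ of the $r$ free inputs has a Hoeffding decomposition
\[
F=\bar F+\sum_nF_n(\omega_n)+F',
\]
where $\bar F$ is the conditional mean, the $F_n$ are centered, and $F'$ collects the terms of order at least two. Regularity gives $|F_n|\leq C/N$. If $\E_n$ denotes integration in $\omega_n$, orthogonality gives
\[
\|F'\|_2^2\leq\sum_{n<m}\|(1-\E_n)(1-\E_m)F\|_2^2\leq Cr^2/N^4.
\]
In particular $Z=\bar Z+\sum_nZ_n+Z'$, with $|Z_n|\leq C/\sqrt N$ and $\|Z'\|_2\leq CrN^{-3/2}$. By Lemma~\ref{lem:passive}(iii), each $Z_n$ has variance at least $c/N$. So there are $c_0,c_1\in(0,1)$ such that
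\begin{equation}\label{eq:decay}
|\E_n\,e^{i\lambda Z_n}|\leq e^{-c_1\lambda^2/N}\qquad\text{for }0<\lambda\leq c_0\sqrt N.
\end{equation}

{\sc Step 2: high frequencies.} Let $\log N\leq\lambda\leq c_0\sqrt N$, and take $r=\lceil N\log N/(c_1\lambda^2)\rceil$. For large $N$ we have $r\leq|I|$ on $\cE$, and Step~1 gives
\[
|\E\,e^{i\lambda Z}|\leq e^{-c_1\lambda^2r/N}+C\lambda rN^{-3/2}+\P(\cE^c)\leq\frac CN+\frac{C\log N}{\lambda\sqrt N}.
\]
Thus this range contributes $O(N^{-1/2})$ to the integral in~\eqref{eq:esseen}.\medskip

{\sc Step 3: decorrelation.} Let $H$ be either $\Sigma^N-\cS(p)$ or $T^N$. We claim that, for $0<\lambda\leq c_0\sqrt N$,
\begin{equation}\label{eq:decor}
\big|\E[e^{i\lambda Z}H]\big|\leq C(1+\lambda)\big(\E|H|+N^{-1/2}\big)\big(e^{-c\lambda^2}+N^{-1/2}\big).
\end{equation}
The event $\cE^c$ is negligible because $H$ is bounded. On $\cE$, apply Step~1 to $Z$ and $H$ with all the inputs in $I$ free. Conditionally on $\cH$, we have $\|H\|_2\leq|\bar H|+CN^{-1/2}$. So removing $Z'$ changes the conditional expectation by at most $C\lambda N^{-1/2}(|\bar H|+N^{-1/2})$. Removing $H'$ then changes it by at most $C/N$. By independence and~\eqref{eq:decay}, what remains has modulus at most
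\[
\Big(|\bar H|+\sum_{n\in I}\big|\E_n[H_n(e^{i\lambda Z_n}-1)]\big|\Big)e^{-c\lambda^2}\leq\big(|\bar H|+C\lambda N^{-1/2}\big)e^{-c\lambda^2}.
\]
Taking expectations proves~\eqref{eq:decor}.\medskip

{\sc Step 4: low frequencies.} Let $0<\lambda\leq\log N$. Take $z=i\lambda/\sqrt N$ in~\eqref{eq:id} and use~\eqref{eq:sigma2}. This gives
\[
\E[e^{i\lambda Z}e^{\zeta}]=e^{-\lambda^2\sigma^2/2}\big(1+O(\lambda^3/\sqrt N)\big),
\]
where
\[
\zeta=\frac{\lambda^2}2\big(\Sigma^N-\cS(p)\big)+\frac{i\lambda^3}{6\sqrt N}T^N+O(\lambda^4/N).
\]
We always have $|\zeta|\leq C\lambda^2$. By Lemma~\ref{lem:comp}(b), $|\zeta|\leq C\lambda^2N^{-3/8}$ outside an event of probability $Ce^{-cN^{1/4}}$. Since $e^{C\lambda^2}\leq e^{C\log^2N}$, it follows that
\[
\E|e^\zeta-1-\zeta|\leq\E\big[|\zeta|^2e^{|\zeta|}\big]\leq C\lambda^4N^{-3/4}.
\]
We bound $\E[e^{i\lambda Z}\zeta]$ by~\eqref{eq:decor}, using $\E|\Sigma^N-\cS(p)|\leq C/\sqrt N$ and $|T^N|\leq C$. Altogether,
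\[
\big|\E\,e^{i\lambda Z}-e^{-\lambda^2\sigma^2/2}\big|\leq\frac C{\sqrt N}\,\lambda^2(1+\lambda)^2\big(e^{-c\lambda^2}+N^{-1/4}\big).
\]
So this range also contributes $O(N^{-1/2})$ to~\eqref{eq:esseen}, which proves~\eqref{eq:be}. When $\ph=\chi$, inequality~\eqref{eq:lower} bounds $\sigma$ from below in terms of $p_1$, so all the constants depend only on $p_1$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:comp}}\label{app:comp}

Write $b=b_\ph$ and $q_t=q_t(\ph)$. For $j\leq J$, put
\[
b_j=\frac{\rho_{j-1}}N\sum_{n\notin\cK_j}Q^n_j(\ph)^2.
\]
As $\ph$ vanishes on killed paths, $M_j(\ph)=\rho_j\bar Q_j(\ph)$ and $M_j(\ph^2)=\rho_j\bar Q_j(\ph^2)$. Expanding the variances in the definition of $\Sigma^N$ and using~\eqref{eq:rho} gives
\begin{equation}\label{eq:Sigma}
\Sigma^N=\sum_{j\leq J}(\rho_{j-1}-\rho_j)\Big[\Big(1+\frac{\rho_j}{\rho_{j-1}}\Big)b_j-M_j(\ph^2)-\frac{M_j(\ph)^2}{\rho_{j-1}}\Big].
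\end{equation}

{\sc Step 1: uniform errors.} Define
\[
e_j=|b_j-b(\tau_j)|+|M_j(\ph)-\pi(\ph)|+|M_j(\ph^2)-\pi(\ph^2)|,
\]
and, for an interval $U\subset[0,1]$,
\[
\eps_U=\sup_{j\leq J:\ \tau_j\in U}e_j+\sup_{t\in U}\big(|p^N_t-p_t|+|p^N_{t-}-p_{t-}|\big).
\]
Fix $\delta\in(0,1]$. The function $b(t)-p_t-p_{t-}$ is nondecreasing with values in $[-2,1]$. Sorting its values into intervals of length $\delta$ splits $[0,1]$ into at most $C/\delta$ intervals, possibly reduced to points, which we call cells. On each cell, $b(t)$, $p_t$ and $p_{t-}$ vary by at most $\delta$. We claim that, for each cell $U$,
\begin{equation}\label{eq:cell}
\P(\eps_U>C\delta+x)\leq Ce^{-cNx^2}\qquad(x\geq0).
\end{equation}

By monotone convergence, it is enough to treat a compact subinterval $[s,s']$ of $U$. The terms involving $p^N$ are handled by monotonicity and Proposition~\ref{pro:l2}, applied at $s$ and $s'$. The terms involving $M_j$ are handled by~\eqref{eq:doob}. For $b_j$, consider
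\[
f_-=2\ph q_s-q_s^2,\qquad f_+=q_{s'}^2,
\]
whose means are $b(s)$ and $b(s')$. Suppose that $s\leq\tau_j\leq s'$. On killed paths, $f_-\leq0\leq f_+$. Under $Q_j^n$, the variable $q_s$ is constant, since $X_s$ is a function of $x^n_j$. Moreover $Q^n_j(\ph)=Q^n_j(q_{s'})$ by~\eqref{eq:markov}. Hence
\[
Q^n_j(f_-)\leq Q^n_j(\ph)^2\leq Q^n_j(f_+).
\]
By~\eqref{eq:M}, this gives $M_j(f_-)\leq b_j\leq M_j(f_+)$. Applying~\eqref{eq:doob} to $f_\pm$, suitably rescaled, proves~\eqref{eq:cell}.

Since $\delta$ is arbitrary, $\eps_{[0,1]}\to0$ in probability, whatever $k$.\medskip

{\sc Step 2: the weights.} We now work on the event $\{p_1^N\geq p_1/2\}$, whose complement has probability at most $e^{-cN}$. On it, $J$ is finite and $\rho_J\geq p_1/2$. Let $\rho(t)$ be the step function that starts from $1$ and jumps to $\rho_j$ at $\tau_j$. Paths created at iteration $j$ have scores above $\tau_j$, so~\eqref{eq:est} gives
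\[
p_t^N=\rho_j\Big(1-\frac1N\big|\{n:\Xi(Y^{n,j})\leq t\}\big|\Big)\qquad\text{for }\tau_j\leq t<\tau_{j+1},\ t\leq1.
\]
Consequently,
\begin{equation}\label{eq:weights}
0\leq\rho(t)-p^N_t\leq\frac{k-1}N,\qquad\rho_j=p^N_{\tau_j},
\end{equation}
and $\tau_j$ is the first $t\in[0,1]$ such that $p_t^N\leq(1-k/N)\rho_{j-1}$. If there is no such $t$, then $J=j-1$. Furthermore, $N^{-1}\sum_jK_j=\Lambda(\rho)$, and~\eqref{eq:Sigma} gives
\begin{equation}\label{eq:SS}
|\Sigma^N-\cS(\rho)|\leq C\sum_{j\leq J}(\rho_{j-1}-\rho_j)e_j.
\end{equation}

{\sc Step 3: continuity of $\cS$ and $\Lambda$.} We can write
\[
\cS(u)=\int\frac{b(t)}{u_{t-}}\big(-d(u_t^2)\big)-\pi(\ph^2)(1-u_1)-\pi(\ph)^2\Lambda(u).
\]
Let $u\geq p_1/2$, and set $d(t)=|u_t-p_t|+|u_{t-}-p_{t-}|$. Replacing $u_{t-}$ by $p_{t-}$ in the denominators costs at most $C\int d(t)(-du_t)$. It then remains to integrate $h=b(t)/p_{t-}$ against $d(u^2-p^2)$, and $h=1/p_{t-}$ against $d(u-p)$. Both functions $h$ are nondecreasing with values in $[0,1/p_1]$. Write $h=\int_0^{1/p_1}\un_{h>a}\,da$. Each set $\{h>a\}$ is empty or is an interval with endpoints $t(a)$ and $1$. Its mass under either signed measure is at most $2d(t(a))+2d(1)$ in absolute value. So there is a probability $m$ on $[0,1]$, not depending on $u$, such that
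\begin{equation}\label{eq:lip}
|\cS(u)-\cS(p)|+|\Lambda(u)-\Lambda(p)|\leq C\int d(t)\,\big(-du_t+m(dt)\big).
\end{equation}

{\sc Step 4: proof of (b).} For $k=1$, we have $\rho=p^N$ by~\eqref{eq:weights}. Take $\delta=N^{-1/2}$. Then~\eqref{eq:SS} and~\eqref{eq:lip} give
\[
|\Sigma^N-\cS(p)|\leq C\sum_U\big(\pi^N(\Xi\in U)+m(U)\big)\eps_U,
\]
where the sum runs over at most $C\sqrt N$ cells. By~\eqref{eq:cell}, $\|\eps_U\|_2\leq C/\sqrt N$. By Proposition~\ref{pro:l2}, $\|\pi^N(\Xi\in U)\|_2\leq\pi(\Xi\in U)+N^{-1/2}$. The Cauchy--Schwarz inequality gives the first bound in (b), the event $\{p_1^N<p_1/2\}$ being negligible since $\Sigma^N$ is bounded. The sum is also at most $2\max_U\eps_U$, so the second bound follows from~\eqref{eq:cell} and a union bound.\medskip

{\sc Step 5: proof of (a).} By Step~1 and~\eqref{eq:SS}, it suffices to show that $\cS(\rho)\to\cS(p^\theta)$ and $\Lambda(\rho)\to\Lambda(p^\theta)$ in probability. For $\theta=1$, this follows from Step~1, \eqref{eq:weights} and~\eqref{eq:lip}.

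Let $\theta<1$. Let $D$ be the countable set made of $p_1$, the values that $p$ takes on intervals of positive length, and the values $p_t$, $p_{t-}$ at the discontinuity points of $p$ or $b$. Define the countable set
\[
\Theta(\ph)=\{\theta\in(0,1):\theta^ia\in D\text{ for some integer }i\geq1\text{ and some }a\in D\cup\{1\}\}.
\]
Each $r_j$ either equals $\theta r_{j-1}$ or belongs to $D$. Hence, if $\theta\notin\Theta(\ph)$, none of the numbers $\theta r_{j-1}$ belongs to $D$.

Suppose by induction that $\rho_{j-1}\to r_{j-1}$ in probability, and put $\alpha=\theta r_{j-1}$. Then $(1-k/N)\rho_{j-1}\to\alpha$, while $p^N\to p$ uniformly. By the description of $\tau_j$ in Step~2, there are three cases.
\begin{itemize}
\item If $\alpha<p_1$, then $J=j-1$ with probability tending to one.
\item If $p_{t_j}<\alpha<p_{t_j-}$, then $\tau_j=t_j$ with probability tending to one.
\item Otherwise, since $\alpha\notin D$, the level $t_j$ is the only solution of $p_t=\alpha$, and $p$ and $b$ are continuous at $t_j$. Then $\tau_j\to t_j$ in probability.
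\end{itemize}
In the last two cases, $\rho_j=p^N_{\tau_j}\to r_j$ and $b(\tau_j)\to b(t_j)$ in probability. Thus $\cS(\rho)$ and $\Lambda(\rho)$ are finite sums that converge term by term.\qed

\section{Proof of Lemma~\ref{lem:passive}}\label{app:passive}

{\sc Step 1: construction.} We call each index $n$ a \emph{slot}; it is occupied by successive paths. Its input is
\[
\omega_n=\big(Y^{n,0},(a_{n,i})_{i\geq1},(v_{n,i})_{i\geq1}\big).
\]
All these variables are independent, the $a_{n,i}$ being uniform on $\{1,\dots,N\}$ and the $v_{n,i}$ uniform on $[0,1]$. Let $\Psi$ be a measurable map such that $\Psi(x,v_{n,i})$ has law $Q(x,\cdot)$.

When slot $n$ is killed at level $t$, it \emph{calls} the slots given by its unused labels $a_{n,i}$, one after the other, until it finds a slot $m$ that is not killed at level $t$. Its new path is $\Psi(x,v)$, where $x$ is the piece $X_t$ of the path in slot $m$, and $v$ is its first unused $v_{n,i}$. This realizes Algorithm~\ref{alg}. Because $k=1$, a path with score at most $1$ is killed exactly at its own score. So a slot depends on the others only through its calls.

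Say that a run is \emph{successful} if it stops without extinction after finitely many calls, and every new path has a score above the level where it was created. Up to a null set, this is the event $\{\rho_J>0\}$. Split the slots into $\mathsf L=\{1,\dots,\lfloor N/2\rfloor\}$ and its complement $\mathsf R$. A slot of $\mathsf L$ is \emph{passive} if it is never called, and either makes no call or makes exactly one call, to a slot of $\mathsf R$. Let $I$ be the set of passive slots if the run is successful, and $I=\emptyset$ otherwise. Let $\cH$ be generated by $I$ and the inputs of the slots outside $I$.\medskip

{\sc Step 2: conditional independence.} Fix a nonempty set $B\subset\mathsf L$. The \emph{reduced run} applies the same rules to the slots outside $B$ only, and is aborted if a slot of $B$ is called. Let $E_B$ be the event that the reduced run is not aborted, is successful, and has no passive slot in $\mathsf L\setminus B$. On $E_B$, let $O_B$ be the set of inputs $(y,(a_i),(v_i))$ of one of the following two types:
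\begin{itemize}
\item $\Xi(y)>1$;
\item $t=\Xi(y)\leq1$, the slot $a_1$ lies in $\mathsf R$ and is not killed at level $t$ in the reduced run, and $\Xi(\Psi(x,v_1))>1$, where $x$ is the piece $X_t$ of the path in slot $a_1$ at that level.
\end{itemize}
Both $E_B$ and $O_B$ are determined by $(\omega_n)_{n\notin B}$. We claim that
\begin{equation}\label{eq:factor}
\{I=B\}=E_B\cap\bigcap_{n\in B}\{\omega_n\in O_B\}.
\end{equation}
If $I=B$, then no slot of $B$ is called, so the other slots evolve as in the reduced run. The slots of $B$ call only slots of $\mathsf R$, so they do not affect which slots of $\mathsf L\setminus B$ are passive. Thus $E_B$ holds, and the passivity of $n\in B$ means that $\omega_n\in O_B$. Conversely, suppose that the right side of~\eqref{eq:factor} holds. By induction over the killing levels, the full run consists of the reduced run together with at most one killing in each slot of $B$, followed by one accepted call to $\mathsf R$. Hence $I=B$.

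By~\eqref{eq:factor}, on $\{I=B\}$ and given $\cH$, the inputs $(\omega_n)_{n\in B}$ are i.i.d., with their original law conditioned on $O=O_B$. For every value of these inputs in $O^B$, the other slots have the same history, and each passive slot is killed at most once.\medskip

{\sc Step 3: the event $\cE$.} Define
\[
h(y)=\chi(y)\int Q(X_t(y),\chi)\,(-dp_t).
\]
Then $0\leq h\leq\chi$ and $\pi(h)=\int b_\chi(t)(-dp_t)\geq p_1^2(1-p_1)$. Put $c_2=p_1^2(1-p_1)/4$ and $C_2=\log(2/p_1)$. Let $\cE\in\cH$ be the event that
\begin{enumerate}[(1)]
\item $\sum_{m\in\mathsf R}h(Y^{m,0})\geq c_2N$;
\item the slots outside $I$ are killed at most $C_2N$ times in total;
\item $|I|\geq c_3N$, where $c_3>0$ is chosen below.
\end{enumerate}
We show that each condition fails with probability at most $Ce^{-cN}$. For (1), this is Hoeffding's inequality. For (2), note that $\sum_jK_j\leq N\log(1/\rho_J)$ and that $\rho_J\geq p_1/2$ with the required probability.

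For (3), list the calls in the order in which they are made. Each one reads a fresh label, so they form the beginning of an i.i.d.\ uniform sequence that is independent of the initial paths. Under (1), at least $c_2N$ slots are never killed, and any call to one of them is accepted. Let $N'=\lceil2C_2N/c_2\rceil$. Except with probability $Ce^{-cN}$, more than $C_2N$ of the first $N'$ terms of the sequence fall in these slots. Each accepted call corresponds to one killing, so when $\rho_J\geq p_1/2$ there are then at most $N'$ calls.

Now count the slots $n\in\mathsf L$ with $\Xi(Y^{n,0})>1$ that do not appear among the first $N'$ terms. On the preceding events, all of them are passive. Their expected number is $p_1\lfloor N/2\rfloor(1-1/N)^{N'}$, which is at least $2c_3N$ for some $c_3>0$. This count is a function of $O(N)$ independent variables, each of which changes it by at most one. The bounded differences inequality therefore gives (3). This proves (i).\medskip

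{\sc Step 4: regularity.} Work on $\cE$, given $\cH$. Let $\kappa_t$ be the fraction of slots killed at level $t$, and let $\mu=\sum_t\kappa_t\delta_t$. By (1) and (2), for all values of the passive inputs, $\kappa_t\leq1-c_2$ and $\mu$ has mass at most $C_2+1$. We use three rules.
\begin{enumerate}[(R1)]
\item The average over all slots of a bounded function of the slot's history is regular. Indeed, each term depends on at most one passive input.
\item A smooth function of a fixed number of regular functions is regular, provided its derivatives up to order two are bounded on a convex set containing their values. This is Taylor's formula.
\item If $F_t$ is regular uniformly in $t$, then $\int F_t\,\mu(dt)$ is regular.
\end{enumerate}
To prove (R3), write $\mu=\mu_0+N^{-1}\sum_{n\in I}\mu_n$. Here $\mu_0$ is fixed, and $\mu_n$ is zero or a Dirac mass, determined by $\omega_n$. The integral against $\mu_0$ is regular. For distinct $n,m,m'$, the differences $\Delta_n$, $\Delta_m$, $\Delta_n\Delta_m$ and $\Delta_m\Delta_{m'}$ of $N^{-1}\int F_t\,\mu_n(dt)$ are respectively $O(N^{-1})$, $O(N^{-2})$, $O(N^{-2})$ and $O(N^{-3})$. Summing over $n$ gives (R3).

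By (R1), $\kappa_t$ is regular. The function $\log(1-x)/x$ is smooth on $[0,1-c_2]$, so
\[
\rho(t-)=\exp\int_{[0,t)}\frac{\log(1-\kappa_s)}{\kappa_s}\,\mu(ds)
\]
is regular uniformly in $t$. In the same way, $\rho_J$ is regular, and $\rho_J\geq c$. Therefore $\pi^N(\ph)=\rho_JN^{-1}\sum_n\ph(Y^{n,J})$ is regular.

Finally, at $t=\tau_j$ we have $\rho_j^r-\rho_{j-1}^r=\rho(t-)^r((1-\kappa_t)^r-1)$, which is divisible by $\kappa_t$ as a polynomial. Hence $\Sigma^N$ and $T^N$ have the form $\int F_t\,\mu(dt)$, where $F_t$ is a fixed polynomial in $\rho(t-)$, $\kappa_t$, $(1-\kappa_t)^{-1}$ and finitely many averages
\[
\frac1N\sum_{n\text{ not killed at level }t}g(X^n_t).
\]
Here $X_t^n$ is the piece $X_t$ of the path in slot $n$ at level $t$, and $g$ is a product of moments $Q(\cdot,\ph^i)$ with $i\leq3$. The three rules give (ii).\medskip

{\sc Step 5: non-degeneracy.} The conditional probability of a subset of $O$ is at least its unconditional probability, so it suffices to bound the latter.

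Suppose that $\ph$ is not $\eta_1$-almost surely constant. Choose $\alpha<\beta$ with $\eta_1(\ph\leq\alpha)>0$ and $\eta_1(\ph\geq\beta)>0$. Let $O'$ and $O''$ be the sets of inputs of the first type with $\ph(y)\leq\alpha$ and $\ph(y)\geq\beta$ respectively. Moving from $O'$ to $O''$ does not change $\rho_J$, and increases $\pi^N(\ph)$ by at least $\rho_J(\beta-\alpha)/N$.

Suppose that $\ph=\chi$, so that $\pi^N(\ph)=\rho_J$. Let $O''$ be the set of inputs of the first type, which has probability $p_1$. Let $O'$ be the set of inputs of the second type. Counting only calls to slots that are never killed, we see that $O'$ has probability at least $N^{-1}\sum_{m\in\mathsf R}h(Y^{m,0})\geq c_2$. Moving from $O'$ to $O''$ removes one killing. This raises one factor $1-\kappa_t$ of $\rho_J$ by $1/N$, and so increases $\rho_J$ by at least $c/N$. This proves (iii).\qed

\section{Proof of Proposition~\ref{pro:sharp}}\label{app:sharp}

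(a) Let $Y_0$ equal $2$ with probability $p_1$, and be uniform on $[0,1]$ otherwise. Take $\xi(y)=y$ and $A=\{-1\}$, and let the chain jump to $A$ at time $1$. Then $\Xi=Y_0$, the function $p$ is continuous, and $q_t(\chi)=\chi$. By~\eqref{eq:sigma2},
\[
\sigma_1^2(\chi)=2p_1(1-p_1)+p_1^2\log p_1.
\]
This is the upper bound identified in~\cite{soft,cdgr}. For $k=1$, Theorem~\ref{th:clt} and Fatou's lemma give $\liminf_NN\,\mathrm{Var}(p_1^N)\geq\sigma_1^2(\chi)$. Finally, $\sigma_1^2(\chi)/\V_\pi(\chi)\to2$ as $p_1\to0$.\medskip

(b) Let the chain start in $A$ with probability $1-\theta$. Otherwise it starts from a state of level $1/2$ and jumps, with equal probabilities, to one of two absorbing states of level $2$. Let $\ph$ be $+1$ or $-1$ according to the state reached, so that $\pi(\ph)=0$. The number $K$ of initial paths with score $0$ is binomial. Hence $K/N\to1-\theta$ in probability and $\P(K\geq k)\to1/2$.

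If $K<k$, there is no iteration, and $N\pi^N(\ph)$ is a sum of $N-K$ independent signs. If $k\leq K<N$, there is one iteration, and $N\pi^N(\ph)$ is $1-K/N$ times a sum of $N$ independent signs. The limit law of $\sqrt N\pi^N(\ph)$ is therefore the mixture
\[
\tfrac12\cN(0,\theta)+\tfrac12\cN(0,\theta^2),
\]
which is not Gaussian.\medskip

(c) Here $p_1^N$ is zero or a power of $1-1/N$. By Proposition~\ref{pro:l2} and Chebyshev's inequality, it lies within $N^{-1/2}$ of $p_1$ with probability at least $1/2$. For large $N$, this interval contains $O(\sqrt N)$ such powers, so one of them has probability at least $c/\sqrt N$. The Kolmogorov distance to any continuous law is at least half of this mass. For the finitely many remaining values of $N$ the distance is positive, and we adjust $c$.\qed

\end{document}
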